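\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\begin{document}

\markboth{}{Distance Constraints on Higher-Dimensional Phantom Cosmology with Matter and Radiation}

\catchline{}{}{}{}{}

\title{DISTANCE CONSTRAINTS ON HIGHER-DIMENSIONAL PHANTOM COSMOLOGY WITH MATTER AND RADIATION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We use baryon acoustic oscillations to rule out ten- and eleven-dimensional General Relativity on a torus with a non-negative cosmological constant and a massless phantom field.
An earlier test treated one exact vacuum solution and relied on stellar ages.
Ours covers all initial conditions, any amount of pressureless matter, a realistic radiation component and any value of the sound horizon.
We derive a sharp lower bound on the deceleration parameter and show analytically that every solution has $\chi^2>64$ against six distances from the second DESI data release.
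We then allow an arbitrary scalar potential and obtain the least variation of Newton's constant that is compatible with a given expansion history, without assuming the null energy condition.
For six extra dimensions and a Hubble rate that increases with redshift, $G$ must have varied by a factor of at least $2.48$ since $z=2.33$, far more than supernovae and stellar oscillations indicate.
\end{abstract}

\keywords{dark energy; baryon acoustic oscillations; scalar fields; extra dimensions.}

\ccode{04.50.Cd, 95.36.+x, 98.80.Es, 98.80.-k}

\section{Introduction}

The expansion of the Universe slowed for several billion years before it began to speed up.
Standard cosmology attributes the first phase to matter and the second to a cosmological constant.
Theories with extra dimensions offer another possibility, since the motion of the compact space can itself decelerate the three large dimensions.

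Hong et al.~\cite{Hong} found an exact solution of this kind in ten-dimensional General Relativity with a cosmological constant and a phantom field, a scalar with negative kinetic energy~\cite{Caldwell}.
They asked what the more general solutions would look like.
Overduin, Prins and Lee~\cite{OPL} fitted the exact solution to supernovae, inferred an age of $21\pm2$~Gyr, and rejected it by comparison with a stellar age of $15\pm4$~Gyr.
They left open whether matter and radiation could save the theory, and expected this to require numerical work.
To our knowledge theirs is the only observational test of this cosmology.

Related theories have been constrained in other ways.
Unstabilized toroidal compactifications conflict with solar-system tests if the volume modulus is unscreened~\cite{EingornZhuk}.
Cline and Vinet~\cite{ClineVinet} showed that moving extra dimensions cannot drive acceleration, within the limits on $\dot G$, unless there is negative pressure along them.
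Steinhardt and Wesley~\cite{SW1,SW2}, and later Montefalcone et al.~\cite{MSW}, derived inequalities that link acceleration to the variation of $G$.
Their bounds on varying extra dimensions assume an energy condition, which a phantom field violates.

Here we settle the question raised in Ref.~\refcite{OPL} by excluding the general solution, with matter and radiation, from distances alone.
We test inequalities instead of fitting models, an approach familiar from work on energy conditions~\cite{Visser}.
We then show that a scalar potential can restore the observed expansion history only at the cost of a large and calculable change in $G$.
No numerical integration is used, and every number derived below can be checked with a calculator.

\section{Higher-dimensional phantom cosmology}

We take $d$ extra dimensions, so that there are $N=d+3$ dimensions of space, and set $c=1$.
The action is
\begin{equation}
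S=\int d^{N+1}x\sqrt{-g}\,\Bigl[\frac{R-2\bar\Lambda}{2\kappa}+\frac12 g^{AB}\partial_A\sigma\,\partial_B\sigma-V(\sigma)\Bigr]+S_{\text{matter}} \; ,
\label{action}
\end{equation}
with signature $(-,+,\dots,+)$.
As in Refs.~\refcite{Hong} and \refcite{OPL}, the large dimensions are flat with scale factor $a(t)$, the extra dimensions form a torus with scale factor $b(t)$, and redshift is given by $1+z=1/a$.
Until Sec.~\ref{sec-G} we take $V=0$ and $\bar\Lambda\ge0$.
We add dust of density $\rho_m\ge0$ and radiation of density $\rho_r\ge0$, both minimally coupled and with no pressure along the torus.

Write $H=\dot a/a$, $h=\dot b/b$ and $\theta=3H+dh$.
The spatial components of the trace-reversed Einstein equations are
\begin{equation}
\dot H+\theta H=\lambda+\mu+\nu \; , \qquad \dot h+\theta h=\lambda+\mu \; ,
\label{field}
\end{equation}
where
\begin{equation}
\lambda=\frac{2\bar\Lambda}{N-1}\equiv NH_\infty^2 \; , \qquad \mu=\frac{\kappa\rho_m}{N-1} \; , \qquad \nu=\frac{\kappa\rho_r}{3} \; .
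\end{equation}
Energy conservation gives $\dot\mu=-\theta\mu$ and $\dot\nu=-(\theta+H)\nu$.
The scalar does not appear in these equations.
Our results therefore hold for any number of homogeneous massless scalars with kinetic terms of either sign.
They also hold for a torus with unequal radii, if $b$ is their geometric mean.

Equations~(\ref{field}) give $\dot\theta+\theta^2=N(\lambda+\mu)+3\nu$.
Differentiating the first of them, we obtain $\ddot H=\theta(\lambda-2\dot H)-NH(\lambda+\mu)-4H\nu$.
The combination $F=NH^2+2\dot H-\lambda$ thus obeys
\begin{equation}
\dot F=-2\theta F+2(N-4)H\nu \; .
\label{Fdot}
\end{equation}

We assume $H>0$ over the observed range $0\le z\le2.33$, and let a prime denote the derivative with respect to $x=\ln(1+z)$.
Define
\begin{equation}
\epsilon=\frac{H'}{H}=1+q \; , \qquad (\ell,m,r)=\frac{(\lambda,\mu,\nu)}{H^2} \; , \qquad U=\frac{F}{H^2}=N-\ell-2\epsilon \; ,
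\end{equation}
where $q$ is the deceleration parameter.
The first of Eqs.~(\ref{field}) reads $\theta/H=\epsilon+\ell+m+r$, and Eq.~(\ref{Fdot}) becomes
\begin{equation}
\ell'=-2\epsilon\ell \; , \qquad U'=2\ell U+2M \; , \qquad \epsilon'=\ell(\epsilon-U)-M \; .
\label{system}
\end{equation}
Matter and radiation enter only through
\begin{equation}
M=(m+r)U-(N-4)r \; .
\end{equation}

For the comparison with data we take $d=6$ or $7$, and require $\rho_r\le0.01\rho_m$ for $z\le2.33$.
This includes the vacuum case.
It is also satisfied in our Universe by baryons alone, for which $\rho_r/\rho_m\approx0.006$ at $z=2.33$.
Then $r/m\le(N-1)/300$, and so
\begin{equation}
M\ge0 \quad\mbox{whenever}\quad U\ge0.0175N \; .
\label{Msign}
\end{equation}
No upper limit on the matter density is needed.

The sign of $M$ leads to a comparison principle.
Let $\Phi(\ell)$ be a continuous, piecewise smooth function with derivative $\Phi_\ell$, such that
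\begin{equation}
2\Phi\Phi_\ell\le N-\ell-3\Phi \; , \qquad \Phi_\ell\ge-\tfrac32 \; , \qquad N-\ell-2\Phi\ge0.0175N \; .
\label{barrier}
\end{equation}
We call such a function a barrier.
{\em If $\epsilon\ge\Phi(\ell)$ at some redshift $z\le2.33$, then the same is true at every lower redshift.}

To prove this, put $\delta=\Phi(\ell)-\epsilon$.
Equations~(\ref{system}) give
\begin{equation}
\delta'=\ell\,\bigl[(N-\ell-3\Phi-2\Phi\Phi_\ell)+(3+2\Phi_\ell)\,\delta\bigr]+M \; .
\end{equation}
Wherever $\delta>0$ we have $U=N-\ell-2\Phi+2\delta>0.0175N$, so $M\ge0$ and $\delta'\ge0$.
Corners of $\Phi$ cause no difficulty, because the solution is analytic in $x$ and meets them only at isolated points, unless $\ell$ is constant.
A positive $\delta$ therefore stays positive as $x$ increases, which is equivalent to the claim.

On a line of slope $-\tfrac12$, the quantity $N-\ell-2\Phi$ is constant and the first of conditions~(\ref{barrier}) follows from the third.
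Any barrier can thus be cut off at a chosen point and continued to larger $\ell$ along such a line.
We need two barriers.
The first is
\begin{equation}
\Phi_1=\min\bigl\{\epsilon_\ast,\;\tfrac12(N-\epsilon_\ast-\ell)\bigr\} \; ,
\label{Phi1}
\end{equation}
for any constant $\epsilon_\ast\ge0.0175N$.
It equals $\epsilon_\ast$ for $\ell\le N-3\epsilon_\ast$.

For the second, choose $0\le\ell_e<N$.
Set $\Phi_2=0$ for $\ell\le\ell_e$, and otherwise
\begin{equation}
\Phi_2=(N-\ell_e)\,\eta(1-\eta) \; , \qquad \eta=\sqrt{\frac{\ell-\ell_e}{N-\ell_e}} \; .
\label{Phi2}
\end{equation}
On this curve $\Phi_\ell=1/(2\eta)-1$, and both sides of the first condition equal $(N-\ell_e)(1-\eta)(1-2\eta)$.
Also $N-\ell-2\Phi_2=(N-\ell_e)(1-\eta)^2$.
We cut the curve off while this still exceeds $0.0175N$.

Since the first condition holds with equality, the curve~(\ref{Phi2}) is a trajectory of Eqs.~(\ref{system}) with $M=0$, and the bound $\epsilon\ge\Phi_2$ is sharp.
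In the absence of radiation $M=mU$, so neither the cutoff nor the limit on redshift is needed.
If in addition $H$ grows without bound toward the past, we may let $\ell_e\to0$ and obtain
\begin{equation}
1+q\;\ge\;N\,\frac{H_\infty}{H}\Bigl(1-\frac{H_\infty}{H}\Bigr) \; .
\label{hongbound}
\end{equation}
The solution of Hong et al.~\cite{Hong} has $H-H_\infty\propto e^{-9H_\infty t}$, and it saturates this inequality.
Among these solutions it therefore decelerates least at each value of $H$.
Dust and other initial conditions can only make the transition to acceleration more abrupt.

\section{Distance-redshift test}
\label{sec-BAO}

Baryon acoustic oscillations (BAO) measure distances in units of the sound horizon $r_d$, which we leave arbitrary.
In these units the radial, transverse and volume-averaged distances are
\begin{equation}
D(z)=\frac{1}{r_dH(z)} \; , \qquad D_M(z)=\int_0^zD\,d\tilde z \; , \qquad D_V(z)=\bigl(zD_M^2D\bigr)^{1/3} \; .
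\end{equation}
Thus $\epsilon=-D'/D$ and $\ell=ND^2/D_\infty^2$, where $D_\infty=1/(r_dH_\infty)$ is infinite if $\bar\Lambda=0$.
Table~\ref{tab-data} lists six results from the second data release of the Dark Energy Spectroscopic Instrument (DESI)~\cite{DESI}.
They come from different redshift bins, and we follow DESI in treating them as independent and Gaussian.
We write $x_i=\ln(1+z_i)$ and $D_i=D(z_i)$.

\begin{table}[ht]
\tbl{The DESI DR2 distances used here, in units of $r_d$.\label{tab-data}}
{\begin{tabular}{@{}ccccc@{}} \toprule
$i$ & $z_i$ & $x_i$ & Quantity & Measured value \\ \colrule
1 & 0.295 & 0.25851 & $D_V$ & $7.942\pm0.075$ \\
2 & 0.510 & 0.41211 & $D_M$ & $13.588\pm0.167$ \\
3 & 0.706 & 0.53415 & $D$ & $19.455\pm0.330$ \\
4 & 0.934 & 0.65959 & $D$ & $17.641\pm0.193$ \\
5 & 1.321 & 0.84200 & $D$ & $14.176\pm0.221$ \\
6 & 2.330 & 1.20297 & $D$ & $8.632\pm0.101$ \\ \botrule
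\end{tabular}}
\end{table}

Suppose that some solution has $\chi^2\le64$ against these six numbers.
By the Cauchy-Schwarz inequality, each linear combination of its predictions then lies within $8\sigma$ of the measured value.
In particular,
\begin{eqnarray}
& & D_V(z_1)/z_1\le28.96 \; , \qquad D_3\le22.1 \; , \qquad D_4\ge16.097 \; , \nonumber\\
& & 12.4\le D_5\le15.95 \; , \qquad 7.82\le D_6\le9.44 \; , \qquad D_3\le1.65D_5 \; .
\label{box}
\end{eqnarray}
The last of these follows from the measured value $1.65D_5-D_3=3.9354\pm0.4918$.
We derive a contradiction in each of three ranges of $D_\infty$.

\subsection{Large cosmological constant: $D_\infty\le25.2$}

If $D\le25.2$ for all $z\le z_2$, then $D_V(z_1)\le7.434$ and $D_M(z_2)\le12.852$.
These two points alone would give $\chi^2\ge6.77^2+4.40^2>65$.
Hence $D>25.2$ somewhere in this range.
Since $D_5<25.2$, there is a point $x_a<x_5$ at which $D=25.2$ and $\epsilon\ge0$.
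At this point $\ell\ge N$, and so $U\le0$.

By Eqs.~(\ref{system}), $U'\le2(\ell+m+r)U$, so $U\le0$ for all $x\ge x_a$.
There $M\le0$ and $\epsilon'\ge\ell\epsilon$, so $\epsilon\ge0$ as well.
Since $U\le0$ means $\ell\ge N-2\epsilon$, the function $Z=D^{-2}$ satisfies
\begin{equation}
Z''=(4\epsilon^2+2\epsilon')Z\;\ge\;2N\epsilon Z=NZ' \; .
\end{equation}
Thus $Z'e^{-Nx}$ is non-decreasing.
Integrating on each side of $x_5$, we find
\begin{equation}
Z(x_6)-Z(x_5)\ge\bigl(e^{N(x_6-x_5)}-1\bigr)\frac{Z'(x_5)}{N}\ge\bigl(e^{N(x_6-x_5)}-1\bigr)\bigl[Z(x_5)-Z(x_a)\bigr] \; .
\end{equation}
The right-hand side is at least $24\,(15.95^{-2}-25.2^{-2})>0.056$.
The left-hand side is at most $7.82^{-2}<0.017$, which is a contradiction.

\subsection{Intermediate cosmological constant: $25.2\le D_\infty\le49$}

We use the barrier $\Phi_2$, with $\ell_e$ corresponding to $D_e=9.44$ and the cutoff at $D=22.1$.
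In terms of $s=(D^2-D_e^2)^{1/2}$ and $s_\infty=(D_\infty^2-D_e^2)^{1/2}$,
\begin{equation}
\Phi_2=\frac{Ns(s_\infty-s)}{D_\infty^2} \; , \qquad N-\ell-2\Phi_2=\frac{N(s_\infty-s)^2}{D_\infty^2} \; .
\end{equation}
The second expression is smallest at $D=22.1$ and $D_\infty=25.2$, where it exceeds $0.018N$.
The cutoff is therefore allowed.

Because $D_6\le D_e<D_5$, there is a first point beyond $x_5$ at which $D=D_e$.
There $\epsilon\ge0=\Phi_2$, so $\epsilon\ge\Phi_2$ at all lower redshifts.
As $x$ decreases from $x_5$, the distance $D$ must increase for as long as $D\le22.1$, and it cannot cross this value downward.
Since $D_3\le22.1$, it is monotonic on $[x_3,x_5]$.
Integrating $|dx|\le|d\ln D|/\Phi_2$ gives
\begin{equation}
N(x_5-x_3)\le\Psi(D_3)-\Psi(D_5) \; , \qquad \Psi(D)=\ln\frac{D}{s_\infty-s}+\frac{s_\infty}{D_e}\arctan\frac{s}{D_e} \; .
\label{passage}
\end{equation}
The left-hand side is at least $9\ln(2.321/1.706)>2.770$.

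By Eq.~(\ref{box}), the interval $[D_5,D_3]$ lies in a window $[D,1.65D]$ with $12.4\le D\le22.1/1.65$.
The right-hand side of Eq.~(\ref{passage}) is thus at most $T=\Psi(1.65D)-\Psi(D)$.
Now
\begin{equation}
\frac{d\Psi}{ds}=\frac{1}{s_\infty-s}+\frac{s_\infty+s}{s^2+D_e^2}
\end{equation}
is convex in $s_\infty$, and hence so is $T$.
At fixed $s_\infty$, the derivative of $T$ with respect to $\ln D$ is $N/\Phi_2(1.65D)-N/\Phi_2(D)$.
This has the sign of $s(D)+s(1.65D)-s_\infty$, which increases with $D$.
The maximum of $T$ therefore occurs at one of the four corners listed in Table~\ref{tab-corners}.
All four values are below $2.770$, contradicting Eq.~(\ref{passage}).

\begin{table}[ht]
\tbl{Values of $T$ at the corners of the allowed region.\label{tab-corners}}
{\begin{tabular}{@{}cccc@{}} \toprule
$D_\infty$ & $s_\infty$ & $D=12.4$ & $D=22.1/1.65$ \\ \colrule
25.2 & 23.365 & 2.534 & 2.755 \\
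49 & 48.082 & 2.757 & 2.554 \\ \botrule
\end{tabular}}
\end{table}

\subsection{Small or zero cosmological constant: $D_\infty\ge49$}

The mean of $\epsilon$ on $[x_4,x_6]$ is $\bar\epsilon=\ln(D_4/D_6)/(x_6-x_4)$, and Eq.~(\ref{box}) gives $\bar\epsilon>0.98$.
We use the barrier $\Phi_1$ with $\epsilon_\ast=\min\{\bar\epsilon,1.25\}$.
At some point of $[x_4,x_6]$ we have $\epsilon=\bar\epsilon\ge\Phi_1$, so $\epsilon\ge\Phi_1$ for all $x\le x_4$.

In this range, therefore, $\epsilon\ge\epsilon_\ast$ whenever $D\le D_\infty(1-3\epsilon_\ast/N)^{1/2}$, and in particular whenever $D\le37.4$.
It follows that
\begin{equation}
D(x)\ge Be^{-\epsilon_\ast x} \quad (0\le x\le x_4) \; , \qquad B=\min\{D_4e^{\epsilon_\ast x_4},\,37.4\} \; .
\end{equation}
The average of $x$ over $0\le z\le z_1$ is $\langle x\rangle=0.13482$.
Applying Jensen's inequality to $D_M(z_1)$, we obtain
\begin{equation}
D_V(z_1)/z_1\ge Be^{-\epsilon_\ast\bar x} \; , \qquad \bar x=\tfrac13\bigl(2\langle x\rangle+x_1\bigr)=0.17605 \; .
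\label{DVbound}
\end{equation}

If $B=37.4$, this bound exceeds $30.0$, contrary to Eq.~(\ref{box}).
So it equals $D_4e^{\epsilon_\ast(x_4-\bar x)}$.
If $\epsilon_\ast=1.25$, this exceeds $29.4$, again contrary to Eq.~(\ref{box}).
Hence $\epsilon_\ast=\bar\epsilon$, and
\begin{equation}
D_V(z_1)/z_1\ge D_4\,(D_6/D_4)^{-\beta} \; , \qquad \beta=\frac{x_4-\bar x}{x_6-x_4}=0.88987 \; .
\end{equation}
The convex function $u^{-\beta}$ lies above its tangent at $u=0.55$, so
\begin{equation}
3.217D_4-2.755D_6-D_V(z_1)/z_1\le0 \; .
\end{equation}
The measured value of this combination is $6.048\pm0.726$, which is $8.3\sigma$ above zero.
This is the final contradiction.

\section{Gravitational-constant test}
\label{sec-G}

A potential $V(\sigma)$ introduces a free function that can be used to adjust $H(z)$, so we need a second observable.
We use Newton's constant $G=\kappa/(8\pi{\cal V})$, where ${\cal V}(t)$ is the volume of the extra dimensions.

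In this section $d\ge1$, $V$ and $\bar\Lambda$ are all arbitrary.
We also replace the torus by any closed manifold, with metric $\gamma_{mn}(t,y)$ and scalar curvature $R_\gamma$:
\begin{equation}
ds^2=-dt^2+a^2(t)\,d{\bf x}^2+\gamma_{mn}(t,y)\,dy^mdy^n \; .
\end{equation}
Let $K=\partial_t\ln\sqrt\gamma$.
The standard formulae for a synchronous metric~\cite{LL} give the Ricci component along a large dimension, and the trace over the compact ones, as
\begin{equation}
R^1{}_1=\frac{\partial_t(a^3\sqrt\gamma\,H)}{a^3\sqrt\gamma} \; , \qquad R^m{}_m=R_\gamma+\frac{\partial_t(a^3\sqrt\gamma\,K)}{a^3\sqrt\gamma} \; .
\end{equation}
Einstein's equations require $R^1{}_1-R^m{}_m/d=\kappa(p_3-p_d)$, where $p_3$ and $p_d$ are the mean pressures in the large and compact directions.
Integrating over the compact space, we find
\begin{equation}
\dot Q=a^3\!\int d^dy\,\sqrt\gamma\,\Bigl[\kappa(p_3-p_d)+\frac{R_\gamma}{d}\Bigr] \; , \qquad Q\equiv a^3\Bigl(H{\cal V}-\frac{\dot{\cal V}}{d}\Bigr) \; .
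\label{Qdot}
\end{equation}
In the vacuum toroidal case this reduces to the conservation of $a^3b^d(H-h)$ used by Hong et al.~\cite{Hong}

We assume that $\int\!\sqrt\gamma\,R_\gamma\,d^dy\le0$, and that every source other than radiation has $p_d\ge p_3$.
The first condition admits flat, Calabi-Yau and hyperbolic spaces.
The second holds with equality for dust, for $\bar\Lambda$, and for homogeneous minimally coupled scalars with any kinetic terms and any potential.
It places no restriction on the energy density, so the null energy condition may be violated by any amount.
With $\rho_r\propto a^{-4}{\cal V}^{-1}$ and $\Omega_r=\kappa\rho_{r,0}/(3H_0^2)$, Eq.~(\ref{Qdot}) gives
\begin{equation}
\frac{dQ}{dz}\ge-\frac{\Omega_rH_0^2{\cal V}_0}{H} \; ,
\label{dQdz}
\end{equation}
where the subscript $0$ refers to the present.

Now introduce
\begin{equation}
Y=(1+z)^d\,{\cal V} \; , \qquad \xi(z)=\int_0^z\frac{(1+\tilde z)^{d+2}}{H(\tilde z)}\,d\tilde z \; .
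\end{equation}
Direct differentiation shows that $dY/d\xi=d\cdot Q$.
{\em Apart from the small radiation term, $(1+z)^d/G$ is therefore a convex function of $\xi$.}
More precisely, Eq.~(\ref{dQdz}) shows that $Y+E$ is convex in $\xi$, where
\begin{equation}
E=d\,\Omega_rH_0^2{\cal V}_0\int_0^\xi L\,d\tilde\xi \; , \qquad L(z)=\int_0^z\frac{d\tilde z}{H} \; .
\end{equation}

Choose $0<z_b<z_c$ and put $\zeta=\xi(z_b)/\xi(z_c)$.
Convexity and $E\ge0$ imply
\begin{equation}
Y(z_b)\le(1-\zeta)Y(0)+\zeta Y(z_c)+\zeta E(z_c) \; .
\end{equation}
The last term is at most ${\cal V}_0\Delta_r$, with $\Delta_r=d\,\Omega_rH_0^2L(z_c)\xi(z_b)$.
We replace ${\cal V}$ by its minimum over $0\le z\le z_c$ on the left, and by its maximum on the right.
The result is
\begin{equation}
\frac{G_{\max}}{G_{\min}}\;\ge\;\frac{(1+z_b)^d}{1+\zeta\,[(1+z_c)^d-1]+\Delta_r} \; .
\label{Gbound}
\end{equation}
This involves only the expansion history and the radiation density.

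Without radiation, Eq.~(\ref{Gbound}) is the best possible bound for every history with $q\le2$.
To see this, let $\Gamma$ be the maximum of its right-hand side over $z_b$.
The function $f=(1+z)^d$ has $df/d\xi=d\,a^3H$, so it is concave in $\xi$ when $q\le2$.
If $C(\xi)$ is its chord between $z=0$ and $z_c$, then $C\le f\le\Gamma C$.
A torus with ${\cal V}\propto C/f$ thus has $G_{\max}/G_{\min}=\Gamma$.

For this torus $Q$ is constant, so the required source has a single pressure $p=p_3=p_d$.
Such a source is supplied by the reconstruction method of Nojiri and Odintsov~\cite{NojiriOdintsov}.
One takes a scalar $\sigma=t$ with kinetic coefficient $\rho+p$, of either sign, and potential $(\rho-p)/2$.
Its field equation follows from the Bianchi identity.

To evaluate the bound we take $z_b=z_2=0.51$ and assume that $H$ does not decrease with $z$ up to $z_c$.
Chebyshev's integral inequality on $[0,z_b]$, together with $D\ge D(z_c)$ on $[z_b,z_c]$, gives
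\begin{equation}
\frac{\zeta}{1-\zeta}\le k\,\frac{(1+z_b)^{d+3}-1}{(1+z_c)^{d+3}-(1+z_b)^{d+3}} \; , \qquad k=\frac{D_M(z_b)}{z_bD(z_c)} \; .
\label{zeta}
\end{equation}
From Table~\ref{tab-data}, $k=1.88\pm0.04$ for $z_c=1.321$ and $k=3.09\pm0.05$ for $z_c=2.33$.
We adopt $k=2.1$ and $k=3.5$, each more than $5\sigma$ in the conservative direction.
With $\Omega_r\le10^{-4}$ we also have
\begin{equation}
\Delta_r\le10^{-4}\,z_c\,\frac{d}{d+3}\,\bigl(1.51^{d+3}-1\bigr) \; ,
\end{equation}
which is below $0.01$ for $d\le7$.
Table~\ref{tab-G} lists the resulting limits.

\begin{table}[ht]
\tbl{Lower limits on $G_{\max}/G_{\min}$ over $0\le z\le z_c$, rounded down.\label{tab-G}}
{\begin{tabular}{@{}cccccccc@{}} \toprule
$d$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\ \colrule
$z_c=1.321$ & 1.11 & 1.22 & 1.34 & 1.43 & 1.51 & 1.57 & 1.62 \\
$z_c=2.330$ & 1.19 & 1.45 & 1.73 & 2.01 & 2.27 & 2.48 & 2.65 \\ \botrule
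\end{tabular}}
\end{table}

\section{Results and discussion}

Section~\ref{sec-BAO} shows that every solution of the theory~(\ref{action}) with $d=6$ or $7$, $V=0$, $\bar\Lambda\ge0$ and $\rho_r\le0.01\rho_m$ over the observed range has
\begin{equation}
\chi^2>64
\label{result}
\end{equation}
against the distances in Table~\ref{tab-data}.
Restoring the other DESI measurements cannot reduce $\chi^2$.
For comparison, $\Lambda$CDM fits all thirteen with $\chi^2=10.2$~\cite{DESI}.
Even with thirteen degrees of freedom, and no allowance for fitted parameters, the probability of $\chi^2>64$ is only about $10^{-8}$.
The argument uses no ages, no value of $H_0$ or $r_d$, no limit on $\dot G$, and nothing about the expansion before $z=2.33$.

Matter and radiation therefore cannot save the theory.
Nor does the motion of the torus serve as the geometrical dark matter suggested in Ref.~\refcite{OPL}.
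Near the de~Sitter limit of the exact solution, $H^2-H_\infty^2$ scales as $(1+z)^9$ instead of $(1+z)^3$.
The data require a gradual onset of acceleration, and the theory can supply only an abrupt one.

Equation~(\ref{result}) also puts the conclusion of Ref.~\refcite{OPL} on firmer ground.
The two ages compared there differ by only $1.3\sigma$.
Moreover, the supernova fit used an approximate formula for the lookback time $\tau(z)$ in Hubble units.
With the printed constants and the preferred transition time $\tau_{\text{tr}}=0.65$, this formula gives $\tau(1)=0.589$.
In the exact relation of the same paper, $\tau=0.589$ corresponds to $z=0.82$.

The distance integral to $z=1$ is thus cut short.
Since $H_0\le H\le1.19H_0$ on this solution for $z\le1$, the omitted part is at least $0.18/1.19$ in Hubble units, while the part retained is at most $0.82$.
The predicted distance modulus at $z=1$ is then too small by more than $0.35$~mag.
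The quoted transition time, and the age derived from it, should be regarded with caution.
Our test depends on neither.

For arbitrary potentials, Table~\ref{tab-G} shows that with six extra dimensions $G$ must have varied by a factor of at least $1.57$ since $z=1.321$, and $2.48$ since $z=2.33$.
Under the usual Chandrasekhar-mass scaling, supernova luminosity is proportional to $G^{-3/2}$~\cite{Gaztanaga}, so the first figure implies a change of at least $0.73$~mag.
Artola et al.~\cite{Artola} compare Pantheon+ supernovae with DESI distances, allowing for evolving dark energy.
They find a relative tilt $(1+z)^{\varepsilon}$ with $\varepsilon=0.010\pm0.035$, which amounts to $0.02\pm0.06$~mag at $z=1.321$.
The oscillations of an 11~Gyr-old star likewise limit the drift of $G$ to several parts in $10^{12}$ per year~\cite{Bellinger}, or roughly ten percent over its lifetime.

These observational limits assume smooth forms for $G(z)$, and they assume that stars feel the cosmological value of $G$.
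We therefore attach no formal significance to the comparison, although the inequality~(\ref{Gbound}) itself is exact.
For $d=6$ and $7$ the required variation is about ten times the observational uncertainty or more.
For $d=1$ the conflict is only marginal.

Our distance test does not cover $\bar\Lambda<0$ or $d\le5$; for these cases we have only the bound on $G$.
Equation~(\ref{Qdot}) shows what a theory needs in order to escape that bound: positive internal curvature, or a source whose pressure is lower along the extra dimensions than along the large ones.
Warping, or a coupling of matter to a different metric, would also take a theory outside our assumptions.
No choice of potential for a homogeneous phantom field is sufficient by itself.

\begin{thebibliography}{00}

\bibitem{Hong} S.-T. Hong, J. Lee, T. H. Lee and P. Oh, {\it Phys. Rev. D} {\bf 78} (2008) 047503, arXiv:0801.3781.

\bibitem{Caldwell} R. R. Caldwell, {\it Phys. Lett. B} {\bf 545} (2002) 23.

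\bibitem{OPL} J. Overduin, N. Prins and J. Lee, Supernova constraints on higher-dimensional cosmology with a phantom field, arXiv:1512.03410.

\bibitem{EingornZhuk} M. Eingorn and A. Zhuk, Classical tests of multidimensional gravity: negative result, arXiv:1003.5690.

\bibitem{ClineVinet} J. M. Cline and J. Vinet, {\it Phys. Rev. D} {\bf 68} (2003) 025015, arXiv:hep-ph/0211284.

\bibitem{SW1} P. J. Steinhardt and D. Wesley, {\it Phys. Rev. D} {\bf 79} (2009) 104026, arXiv:0811.1614.

\bibitem{SW2} P. J. Steinhardt and D. Wesley, Exploring extra dimensions through observational tests of dark energy and varying Newton's constant, arXiv:1003.2815.

\bibitem{MSW} G. Montefalcone, P. J. Steinhardt and D. H. Wesley, Dark energy, extra dimensions, and the Swampland, arXiv:2005.01143.

\bibitem{Visser} M. Visser, {\it Phys. Rev. D} {\bf 56} (1997) 7578.

\bibitem{DESI} DESI Collaboration (M. Abdul Karim et al.), {\it Phys. Rev. D} {\bf 112} (2025) 083515, arXiv:2503.14738.

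\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\it The Classical Theory of Fields}, 4th edn. (Pergamon, Oxford, 1975), \S97.

\bibitem{NojiriOdintsov} S. Nojiri and S. D. Odintsov, {\it Gen. Relativ. Gravit.} {\bf 38} (2006) 1285.

\bibitem{Gaztanaga} E. Gazta\~naga, E. Garc\'{\i}a-Berro, J. Isern, E. Bravo and I. Dom\'{\i}nguez, {\it Phys. Rev. D} {\bf 65} (2002) 023506.

\bibitem{Artola} M. Artola, S. Fay and L. Perivolaropoulos, Sensitivity of calibration-free DESI DR2 BAO--supernova constraints to a distance-duality tilt, arXiv:2610.16496.

\bibitem{Bellinger} E. P. Bellinger and J. Christensen-Dalsgaard, {\it Astrophys. J. Lett.} {\bf 887} (2019) L1, arXiv:1909.06378.

\end{thebibliography}

\end{document}
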